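\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Reals}{\mathbb R}
\newcommand{\sA}{\mathsf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sE}{\mathsf E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\sh}{sh}

\begin{document}
\title{All but a Logarithmic Number of Rounds: Optimal Conversion of R\'enyi Privacy under Composition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the adaptive composition of $T$ mechanisms, each known only to have R\'enyi divergences at most $\rho\alpha$ at the orders $\alpha>1$. We prove that its optimal Gaussian differential privacy parameter $\mu$ satisfies
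$\mu^2=Tm(\rho)+\frac\rho3\log(1+\min\{T,1/\rho\})+O(\rho)$, uniformly in $T$, where $m(\rho)=2\rho+O(\rho^2)$ is explicit. For a fixed $(\eps,\delta)$ budget, adding the R\'enyi parameters and then converting, even optimally, forfeits a constant fraction of the rounds allowed to the Gaussian mechanism. Our conversion forfeits $\frac16\log\frac1\rho+O(1)$ rounds, and no valid conversion does better.
\end{abstract}

\section{Introduction}

Differential privacy (DP) \cite{DMNS} limits the influence of one record on the output of an algorithm. Iterative algorithms access the data many times, and a common way to analyze them is the \emph{moments accountant} (MA) \cite{Abadi}. It bounds the R\'enyi differential privacy (RDP) \cite{Mironov} of each round, adds these bounds, and converts the sum to $(\eps,\delta)$-DP. The conversion decides how many rounds fit in a privacy budget.

Asoodeh, Liao, Calmon, Kosut and Sankar \cite[Theorem 3]{ALCKS} solved the conversion problem for a bound on one R\'enyi divergence; see also \cite{Three,Balle,CKS}. Riess et al.\ \cite{Riess} obtained the optimal conversion of an entire RDP curve, as conjectured in \cite{ZDW}. Chen, Pandey and Awan \cite{CPA} found the optimal conversion from zero-concentrated DP (zCDP) \cite{BS}, where the curve is linear, to Gaussian DP (GDP) \cite{DRS}. The extremal mechanism in each of these results releases a single bit.

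A long composition of very private rounds cannot imitate such a mechanism, but the sum of the RDP bounds does not record this. Converting each round to GDP before composing, as in \cite{CPA}, also loses a constant factor. This leaves the question: \emph{what is the best guarantee implied by the RDP bounds of the individual rounds?}

\textit{Our Contributions:} We answer this question for zCDP up to the cost of a bounded number of rounds, for all $T$ (Theorem~\ref{thm:main}). We also give a bound with explicit constants, which allows unequal rounds and RDP curves that are linear only up to a finite order (Theorem~\ref{thm:explicit}). Finally, we find the largest admissible number of rounds for a given $(\eps,\delta)$ up to an additive constant (Theorem~\ref{thm:rounds}). It exceeds by a constant factor what the conversions above can certify.

Several earlier ideas are close to ours. Dong, Durfee and Rogers \cite{DDR} describe optimal adaptive composition of bounded-range mechanisms by a recursion, and our starting point is of the same kind. Central limit theorems for privacy \cite{DRS,Tran} give approximate Gaussian guarantees from trade-off functions or moments of the privacy loss. Mu et al.\ \cite{MPST} compare large independent samples of two experiments through their R\'enyi divergences, including those of order below one, which also determine our leading term. Zhang \cite{Zhang} found the sharp convex-order comparison of one sub-Gaussian variable with a Gaussian. We need the corresponding comparison after Gaussian smoothing. Our proofs use classical interpolation arguments for moment problems \cite{KS} and the two-point inequality of Kearns and Saul \cite{Kearns}.

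\section{Preliminaries and Problem Setup}

A mechanism $\cM$ maps a dataset $d$ to a distribution $\cM_d$. Its \emph{pairs} are the $(P,Q)=(\cM_d,\cM_{d'})$ with $d,d'$ neighboring; neighboring is a symmetric relation. We write $D_\alpha$ for the R\'enyi divergence, $\sE_\lambda(P\|Q)=\sup_A[P(A)-\lambda Q(A)]$, and $\Phi$ for the standard normal distribution function.

\begin{defn}
A mechanism is
\begin{itemize}
\item $(\eps,\delta)$-DP if $\sE_{e^\eps}(P\|Q)\le\delta$ for all its pairs;
\item $(\alpha,\gamma)$-RDP if $D_\alpha(P\|Q)\le\gamma$ for all its pairs, and $\rho$-zCDP if it is $(\alpha,\rho\alpha)$-RDP for every $\alpha>1$;
\item $\mu$-GDP if it is $(\eps,\delta_{\mu^2}(\eps))$-DP for every $\eps\ge0$, where
$\delta_S(\eps)\coloneqq\Phi\big(\frac{\sqrt S}2-\frac\eps{\sqrt S}\big)-e^\eps\Phi\big(-\frac{\sqrt S}2-\frac\eps{\sqrt S}\big)$.
\end{itemize}
\end{defn}
The last item is equivalent to the usual definition \cite{DRS}. We call a pair $\rho$-zCDP if the bounds hold in both directions. In an adaptive composition, each round may depend on earlier outputs and satisfies its guarantee for every value of them.

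\textbf{Question One:} \textit{What is the least $\mu_T(\rho)$ such that every $T$-fold adaptive composition of $\rho$-zCDP mechanisms is $\mu_T(\rho)$-GDP?}

\textbf{Question Two:} \textit{What is the largest $T=T_\rho(\eps,\delta)$ such that every such composition is $(\eps,\delta)$-DP?}

Define $\kappa>0$ and $m=m(\rho)$ by
\begin{equation}\label{eq:m}
\kappa\tanh\frac\kappa2=\rho,\qquad m\coloneqq8\log\cosh\frac\kappa2 .
\end{equation}
Then $m$ increases with $\rho$, and $m=2\rho+\rho^2/6+O(\rho^3)$. Randomized response with log-odds $\kappa$ is $\rho$-zCDP, and both of its Kullback--Leibler divergences equal $\rho$ \cite{Steinke}. For comparison, we recall the answer to Question One for a single round.

\begin{thm}[\cite{CPA}]\label{thm:CPA}
We have $\mu_1(\rho)=2\Phi^{-1}(1/(1+e^{-\kappa}))$, and $\pi\rho\le\mu_1(\rho)^2\le8\rho$.
\end{thm}
Composing this result gives $\mu_T(\rho)^2\le T\mu_1(\rho)^2$, a bound that is never below $\pi\rho T$.

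Let $P,Q$ be mutually absolutely continuous, put $Z=\log\frac{dP}{dQ}$, and take expectations under $Q$. Define
\[
(\sA f)(x)\coloneqq\E\big[e^{Z/2}f(x-Z)\big],\qquad b_0(x)\coloneqq e^{-|x|/2},\qquad \Delta\coloneqq b_0-\sA b_0 .
\]
Since $e^{x/2}\sA b_0(x)=\E\min\{e^Z,e^x\}$, we have $\Delta\ge0$ and $\sE_{e^\eps}(P\|Q)=1-e^{\eps/2}\sA b_0(\eps)$. Exchanging $P$ and $Q$ reflects $\sA b_0$. Taylor's formula for $u\mapsto\sqrt u\,F(\log u)$ at $u=1$ gives
\begin{equation}\label{eq:taylor}
\E[e^{Z/2}F(Z)]-F(0)=\int\Delta(y)\big(F''(y)-\tfrac14F(y)\big)dy
\end{equation}
whenever the integrand is integrable or has one sign. In particular, for $|v|\ne\frac12$,
\[
N(v)\coloneqq\int\Delta(y)e^{vy}dy=\frac{\E e^{(1/2+v)Z}-1}{v^2-1/4},
\]
while $N(\pm\frac12)$ are the two Kullback--Leibler divergences. Hence the pair is $\rho$-zCDP if and only if
\begin{equation}\label{eq:zcdp}
N(v)\le N_{2\rho}(v)\ \text{ for } |v|\ge\tfrac12,\qquad\text{where } N_a(v)\coloneqq\frac12\int_0^ae^{r(v^2-1/4)/2}dr .
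\end{equation}

Let $\varphi_S$ be the density of $\mathcal N(0,S)$, and put
\[
k_S\coloneqq e^{-S/8}\varphi_S,\qquad B_S\coloneqq k_S*b_0=\frac12\int_S^\infty k_r\,dr .
\]
The last equality follows from $\widehat{b_0}(\xi)=(\frac14+\xi^2)^{-1}$. The pair $(\mathcal N(\sqrt S,1),\mathcal N(0,1))$ is $\frac S2$-zCDP and has $\sA f=k_S*f$. Thus $\delta_S(\eps)=1-e^{\eps/2}B_S(\eps)$, and $\mu$-GDP means $\sA b_0\ge B_{\mu^2}$ on $\Reals$ for all pairs. The function $B_S$ decreases with $S$, and every pair satisfies
\begin{equation}\label{eq:AB}
\sA B_S=B_S-\Delta*k_S .
\end{equation}
For randomized response, $\sA$ is the operator $(\sR f)(x)\coloneqq e^{-m/8}\frac{f(x+\kappa)+f(x-\kappa)}2$.

\section{Optimal Conversion under Composition}

Our main result answers Question One.

\begin{thm}\label{thm:main}
Fix $\rho_0>0$. For all $0<\rho\le\rho_0$ and $T\ge1$, we have $\mu_T(\rho)^2\ge Tm(\rho)$ and
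\[
\mu_T(\rho)^2=T\,m(\rho)+\frac\rho3\log\Big(1+\min\Big\{T,\frac1\rho\Big\}\Big)+O(\rho),
\]
where the implied constant depends only on $\rho_0$.
\end{thm}

The error is the cost of $O(1)$ rounds. For small $\rho$, the per-round cost $\pi\rho$ of Theorem~\ref{thm:CPA} falls to essentially the Gaussian value $2\rho$. For fixed $\rho$, the theorem gives $\mu_T^2=Tm+O(1)$. We do not identify the constant in the error term, so we also provide an explicit bound.

\begin{thm}\label{thm:explicit}
Let $\rho_1,\dots,\rho_T\in(0,1]$, $M=\sum_tm(\rho_t)$, $\bar m=\max_tm(\rho_t)$, and
\[
\mu^2\coloneqq M+\frac{\bar m}2\Big(3+\log\frac M{\bar m}\Big).
\]
\begin{enumerate}
\item If round $t$ is $\rho_t$-zCDP for each $t$, the adaptive composition is $\mu$-GDP. In particular, $\mu_T(\rho)^2\le m(\rho)\big(T+\frac32+\frac12\log T\big)$ for $\rho\le1$.
\item Let $\lambda\ge1$, and suppose only that round $t$ is $(\alpha,\rho_t\alpha)$-RDP for $1<\alpha\le1+\lambda$. Then for all $\eps\ge0$ and $s>0$ the composition is $(\eps,\delta)$-DP with
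\[
\delta=\delta_{\mu^2+\bar m+s}(\eps)+\frac{e^{-s\lambda^2/2}}{\lambda^2\sqrt{2\pi s}} .
\]
\end{enumerate}
\end{thm}
The hypothesis in the second part is truncated concentrated DP \cite{BDRS}, the form of guarantee that arises from subsampling.

We now state the steps of the proofs, all of which are given in the Appendix. From here on, $c,C>0$ and implied constants depend only on $\rho_0$ unless we say otherwise. The first step is an exact formula, valid for arbitrary RDP curves.

\begin{lem}\label{lem:rec}
Suppose round $t$ must obey a given nonempty family of finite RDP bounds. Let $\cT_tf\coloneqq\inf\sA f$, the pointwise infimum over pairs obeying these bounds in both directions. Then the infimum of $\sA b_0(x)$ over the pairs of all adaptive compositions is $(\cT_1\cdots\cT_Tb_0)(x)$. In particular, the optimal $\delta$ at $\eps$ is $1-e^{\eps/2}(\cT_1\cdots\cT_Tb_0)(\eps)$.
\end{lem}

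For $T=1$ this is the one-shot problem of \cite{ALCKS,Riess}. For general curves we do not solve the recursion. Write $\cT$ for the operator of $\rho$-zCDP. It is monotone, and $\mu_T(\rho)^2$ is the least $S$ with $\cT^Tb_0\ge B_S$. The next lemma controls $N$ on the interval $|v|<\frac12$ missing from \eqref{eq:zcdp}.

\begin{lem}\label{lem:strip}
Every $\rho$-zCDP pair has $N(v)\le N_m(v)$ for all $v$. For $|v|\le\lambda+\frac12$, with $\lambda>0$, this needs only the orders $\alpha\le1+\lambda$. For each $\theta>0$ there is $c_\theta=c(\theta,\rho_0)>0$ such that $N(v)\le N_{m-c_\theta m^2}(v)$ for $|v|\ge\theta$ and $\rho\le\rho_0$.
\end{lem}

The next two lemmas bound the effect of one more round on a Gaussian guarantee that is already in place. The first is explicit and the second is sharp.

\begin{lem}\label{lem:step}
Let $S>0$ and $0<a_0<a$ satisfy $a-a_0\ge(e^{a/8}-1)a^2/(4S)$. If a pair has $N(v)\le N_{a_0}(v)$ at $v=x/(S+a/2)$, then $\sA B_S(x)\ge B_{S+a+a^2/(4S)}(x)$.
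\end{lem}

\begin{lem}\label{lem:sharp}
There are absolute constants $\rho_*,s_*,C>0$ such that, for $\rho\le\rho_*$ and $s=S/m\ge s_*$,
\[
\cT B_S\ge B_{S'},\qquad S'=S+m\Big(1+\frac1{6s}+\frac C{s^2}+Cm\Big).
\]
\end{lem}

Summing the terms $1/(6s)$ produces the logarithm. It stops growing once $S$ is of constant order, because randomized response is then the worst round for the thresholds that matter.

\begin{lem}\label{lem:long}
There is $S_*=S_*(\rho_0)$ such that $\cT^nB_S\ge B_{S+nm+CmS}$ for all $\rho\le\rho_0$, $S\ge S_*$ and $n\ge1$.
\end{lem}

For the converse we use binary rounds whose bias depends on the privacy loss accumulated so far.

\begin{lem}\label{lem:adv}
There is an absolute integer $s_0\ge2$ with the following property. For $\rho\le1$ and $1\le n\le1/\rho$ there are $S=mn+\frac\rho3\log n+O(\rho)$ and a function $f$ such that $\cT^{n+s_0}b_0\le f$ and $\|f-B_S\|_1=O(\rho)$, with absolute implied constants.
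\end{lem}

\section{Moments Accountant and the Number of Rounds}

\subsection{The Optimal Number of Rounds}
Fix $\eps\ge0$ and $\delta\in(0,1)$, and let $S^\circ$ solve $\delta_{S^\circ}(\eps)=\delta$. The $\rho$-zCDP Gaussian mechanism can be run exactly $\lfloor S^\circ/(2\rho)\rfloor$ times within this budget. An arbitrary $\rho$-zCDP mechanism does almost as well.

\begin{thm}\label{thm:rounds}
As $\rho\to0$ with $\eps,\delta$ fixed,
\[
T_\rho(\eps,\delta)=\frac{S^\circ}{2\rho}-\frac16\log\frac1\rho+O(1).
\]
\end{thm}

\begin{remark}
Any rule that uses only the summed curve $\alpha\mapsto\rho T\alpha$, including those of \cite{Abadi,ALCKS,Riess}, loses a constant fraction of these rounds. To see this, take the Gaussian pair with parameter $S^\circ$ and release only whether $Z>\eps$. The resulting binary pair has $\sE_{e^\eps}=\delta$. Its R\'enyi divergences are bounded in $\alpha$, and by strict data processing they are below $\alpha S^\circ/2$ for each $\alpha\ge1$. A small perturbation of it is therefore $\rho'$-zCDP for some $\rho'<S^\circ/2$ and has $\sE_{e^\eps}>\delta$. So such a rule certifies fewer than $\rho'/\rho$ rounds, where $\rho'$ does not depend on $\rho$. Converting each round by Theorem~\ref{thm:CPA} certifies at most $S^\circ/(\pi\rho)$ rounds.
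\end{remark}

\subsection{Illustration of the Bounds}
Take $\rho=1/800$, $\delta=10^{-5}$ and $T=1000$, as in the first example of \cite{ALCKS}. MA gives $\eps\approx8.84$, and \cite[Lemma 2]{ALCKS} gives $\eps\approx8.08$. From the same per-round information, Theorem~\ref{thm:explicit} gives $\eps\approx7.53$. No bound can go below the value $7.51$ of the Gaussian mechanism itself. At $\eps=8.08$, Theorem~\ref{thm:explicit} permits about $120$ more rounds than \cite{ALCKS}, and is about five rounds short of the Gaussian mechanism. The Gaussian mechanism can of course be analyzed directly; the theorem applies to every mechanism with the same RDP bounds.

\appendix

We use the following elementary fact twice.
\begin{quote}
$(\star)$ Let $f=f'=0$ at two points of an interval. If $f''\le0$ on a subinterval lying between these points and $f''\ge0$ elsewhere, then $f\ge0$.
\end{quote}
Indeed, $f\ge0$ on the two outer pieces by convexity, and then on the middle piece by concavity.

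\subsection{Proof of Lemma~\ref{lem:rec}}
Put $u_t(\lambda)=\sqrt\lambda\,(\cT_{t+1}\cdots\cT_Tb_0)(\log\lambda)$. Then $u_T(\lambda)=\min\{1,\lambda\}$ and
\[
u_{t-1}(\lambda)=\inf\E[e^Zu_t(\lambda e^{-Z})].
\]
By induction, $u_{t-1}$ and all the functions under the infimum are $1$-Lipschitz with values in $[0,1]$. The privacy loss of a composition is the sum of the conditional losses $Z_1,\dots,Z_T$. Integrating out the rounds from last to first gives $\E\min\{e^{\sum Z_t},\lambda\}\ge u_0(\lambda)$.

Conversely, for each round and each point of the grid $\{\eta,2\eta,\dots\}$, choose a pair within $\eta$ of the infimum. In round $t$, use the pair attached to the grid point nearest $\lambda e^{-Z_1-\dots-Z_{t-1}}$, and let one fixed bit of the dataset select $P$ or $Q$. This composition attains $u_0(\lambda)$ to within $3T\eta$.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:strip}}
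Let $\cL=\frac14-\frac{d^2}{dz^2}$. Given $F$, let
\[
H(z)=c_1e^{z/2}+c_2e^{-z/2}-c_3ze^{z/2}+c_4ze^{-z/2}
\]
match $F$ and $F'$ at $\pm\kappa$. This $H$ exists and is unique, since by Rolle's theorem a nonzero function of this form has at most three zeros, counted with multiplicity. Now
\[
\E[e^{Z/2}H(Z)]=c_1+c_2-c_3N(\tfrac12)-c_4N(-\tfrac12).
\]
Here $N(\pm\frac12)\le\rho$, with equality for randomized response. Therefore
\begin{equation}\label{eq:RRopt}
H\le F\text{ on }\Reals\ \text{ and }\ c_3,c_4\ge0\quad\Longrightarrow\quad\E[e^{Z/2}F(Z)]\ge(\sR F)(0).
\end{equation}
Moreover,
\begin{equation}\label{eq:herm}
\cL^2F>0\text{ on an interval }I\supseteq[-\kappa,\kappa]\quad\Longrightarrow\quad H\le F\text{ on }I.
\end{equation}
To prove \eqref{eq:herm}, put $f(u)=\sqrt u\,(F-H)(\log u)$ and $\psi(u)=\sqrt u\,(\cL(F-H))(\log u)$. Then $f''=-\psi/u^2$ and $\psi''(u)=-u^{-3/2}(\cL^2F)(\log u)<0$. Since $f$ has double zeros at $e^{\pm\kappa}$, the strictly concave function $\psi$ has two zeros between these points. So $(\star)$ applies to $f$.

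Take $F(z)=e^{vz}$ with $|v|<\frac12$. By \eqref{eq:herm}, $H\le F$ on $\Reals$, and letting $z\to\pm\infty$ forces $c_3,c_4\ge0$. Thus \eqref{eq:RRopt} gives $\E e^{(1/2+v)Z}\ge e^{\Lambda(v^2)-\Lambda(1/4)}$, where
\[
\Lambda(u)\coloneqq\log\cosh(\kappa\sqrt u)=\sum_{j\ge1}\log\Big(1+\frac{\kappa^2u}{\pi^2(j-1/2)^2}\Big).
\]
Equivalently, $N(v)\le N_{\tilde m(v)}(v)$, where $\tilde m(v)$ is the average of $2\Lambda'$ over $[v^2,\frac14]$. We have $2\Lambda'(0)=\kappa^2$, $\tilde m(0)=m$ and $2\Lambda'(\frac14)=2\rho$. The series shows that $\Lambda$ is concave and that $c\kappa^4\le-\Lambda''\le C\kappa^4$ on $[0,\frac14]$. Hence $\tilde m$ decreases in $|v|$ from $m$ to $2\rho$, and $\tilde m(v)\le m-c\kappa^4v^2$. Together with \eqref{eq:zcdp} this proves the lemma. We also record that
\begin{equation}\label{eq:orders}
\kappa^2\asymp m\asymp\rho,\qquad\kappa^2-m\asymp m^2,\qquad m-2\rho\asymp m^2 .
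\end{equation}
\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:step}}
For every $v$ we have $\varphi_S(y)\le(2\pi S)^{-1/2}e^{Sv^2/2-vy}$, so
\begin{equation}\label{eq:tangent}
(\Delta*k_S)(x)\le(2\pi S)^{-1/2}e^{S(v^2-1/4)/2-vx}N(v).
\end{equation}
The ratio $N_a(v)/N_{a_0}(v)$ increases with $v^2$. Hence
\[
\log\frac{N_a(v)}{N_{a_0}(v)}\ge\log\frac{1-e^{-a/8}}{1-e^{-a_0/8}}\ge\frac{a-a_0}{8(e^{a/8}-1)}\ge\frac{a^2}{32S}.
\]
Let $R=S+a/2$ and $v=x/R$. Then \eqref{eq:tangent} gives
\[
(\Delta*k_S)(x)\le\frac{e^{-a^2/(32S)}}{2\sqrt{2\pi S}}\int_S^{S+a}e^{r(v^2-1/4)/2-vx}dr=\frac{e^{-a^2/(32S)}}{2\sqrt{2\pi}}\int\Psi\,d\nu_1 .
\]
Here we substituted $r=2R-R^2u$, the function $\Psi(u)=\exp(-\frac R4+\frac{R^2u}8-\frac{x^2u}2)$ is convex, and $\nu_1$ has constant density $R^2/\sqrt S$ on $[S/R^2,(S+a)/R^2]$.

Let $\nu_2$ have density $u^{-3/2}$ on the larger interval $[S/R^2,1/S]$. Both measures have mass $a/\sqrt S$ and first moment $a/(R\sqrt S)$. The density of $\nu_2-\nu_1$ is negative on one interval and nonnegative elsewhere. Subtracting from $\Psi$ its chord over that interval shows that $\int\Psi\,d\nu_1\le\int\Psi\,d\nu_2$. With $u=1/r$,
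\[
\int\Psi\,d\nu_2=\sqrt{2\pi}\int_S^{R^2/S}k_r(x)\,e^{(R-r)^2/(8r)}dr .
\]
The convex function $(R-r)^2/r$ equals $a^2/(4S)$ at both endpoints. Thus $(\Delta*k_S)(x)\le B_S(x)-B_{R^2/S}(x)$. Since $R^2/S=S+a+a^2/(4S)$, the lemma follows from \eqref{eq:AB}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:explicit}}
For $\rho\le1$ we have $\kappa<1.56$ and $m<9/4$. Given $S\ge m$, take $a_0=m$ and $a=m+m^2/(8S)\le9m/8$. Since $(e^{81/256}-1)\frac{81}{64}<\frac12$, the condition of Lemma~\ref{lem:step} holds. Also $a+a^2/(4S)\le m+m^2/(2S)$. By Lemmas~\ref{lem:strip} and~\ref{lem:step},
\begin{equation}\label{eq:explicitstep}
\sA B_S(x)\ge B_{S+m+m^2/(2S)}(x).
\end{equation}
List the values $m(\rho_t)$ from the last round to the first as $m_1,\dots,m_T$, and put $M_i=m_1+\dots+m_i$. For $S_0\ge\bar m$ define $S_i=S_{i-1}+m_i+m_i^2/(2S_{i-1})$. Then $S_{i-1}\ge\max\{\bar m,M_i\}$, so
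\[
S_T\le S_0+M+\frac{\bar m}2\int_0^M\frac{du}{\max\{\bar m,u\}}=S_0-\bar m+\mu^2 .
\]
For part 1, take $S_0=\bar m$, start from $b_0\ge B_{S_0}$, and use \eqref{eq:explicitstep} and Lemma~\ref{lem:rec}.

For part 2, take $S_0=2\bar m+s$, and consider step $i$, with $S=S_{i-1}\ge\bar m+s+M_i$ and $m=m_i$. Inequality \eqref{eq:explicitstep} still holds for $|x|\le(\lambda+\frac12)(S+a/2)$. For the other $x$, use \eqref{eq:tangent} at $v=(\lambda+\frac12)\operatorname{sgn}x$, where $N(v)\le\frac m2e^{m\lambda(\lambda+1)/2}$. This gives
\[
e^{x/2}(\Delta*k_S)(x)\le\frac{m_i\,e^{-S\lambda^2/2+m_i\lambda/4}}{2\sqrt{2\pi S}}\le\frac{m_i\,e^{-(s+M_i)\lambda^2/2}}{2\sqrt{2\pi s}}\eqqcolon\eta_i .
\]
Hence $\sA B_{S_{i-1}}(x)\ge B_{S_i}(x)-\eta_ie^{-x/2}$ for all $x$. Every $\sA$ fixes the function $e^{-x/2}$, so these errors add. Comparison with an integral gives $\sum_i\eta_i\le e^{-s\lambda^2/2}/(\lambda^2\sqrt{2\pi s})$, and Lemma~\ref{lem:rec} finishes the proof.\hfill$\square$

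\subsection{Proof of Lemma~\ref{lem:sharp}}
All constants in this proof and in that of Lemma~\ref{lem:adv} are absolute. Call $X$ \emph{sub-Gaussian} if $\E e^{tX}\le e^{t^2/2}$ for all real $t$; such an $X$ is centered. For centered $Y$ put $W_Y(y)=\E(Y-y)_+-(-y)_+$, so that $\E F(Y)=F(0)+\int W_YF''$.

\textbf{Step 1: an expansion.} For sub-Gaussian $X$, the function
\[
h(w)=\frac{1-e^{-w^2/2}\E e^{wX}}{w^2}
\]
is entire and is nonnegative on $\Reals$. We have $|e^{-w^2/2}\E e^{wX}|\le e^{(\operatorname{Im}w)^2/2}$, so the maximum principle gives $|h(w)|\le Ce^{(\operatorname{Im}w)^2/2}/(1+|w|^2)$. By Cauchy's estimates, $h,h',h'',h'''$ are $O(1/(1+t^2))$ on $\Reals$, and
\[
\operatorname{Re}h(t+iy)=h(t)-\tfrac12h''(t)y^2+O(y^4e^{y^2}),
\]
uniformly in $X$ and $t$. Let $G$ be standard normal and $s\ge2$. The two-sided Laplace transform of $(W_X-W_G)*\varphi_s$ is $-h(w)e^{(s+1)w^2/2}$. Inverting it along $\operatorname{Re}w=t=x/(s+1)$ gives
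\[
((W_X-W_G)*\varphi_s)(x)=-\varphi_{s+1}(x)\,\E h\big(t+iG/\sqrt{s+1}\big).
\]
Also $W_G*\varphi_s=\frac12\int_s^{s+1}\varphi_r\,dr$. After rescaling, for $a>0$, $S=as$ and $t=x/(\sqrt a(s+1))$,
\begin{equation}\label{eq:exp}
(W_{\sqrt aX}*\varphi_S)(x)=\frac12\int_S^{S+a}\varphi_r(x)dr+a\varphi_{S+a}(x)\Big(-h(t)+\frac{h''(t)}{2(s+1)}+O(s^{-2})\Big).
\end{equation}

\textbf{Step 2: two-point laws.} For $\ell\in\Reals$ put $\sigma^2=\ell/\sinh\ell$, with $\sigma=1$ at $\ell=0$. Let $X_\ell$ take the values $y_\pm=\pm\sigma e^{\pm\ell/2}$ with probabilities $p_\pm=e^{\mp\ell/2}/(2\cosh\frac\ell2)$. It has mean $0$ and variance $\sigma^2$, and
\[
\log\E e^{tX_\ell}=t\sigma\sinh\tfrac\ell2+\log\cosh\big(t\sigma\cosh\tfrac\ell2-\tfrac\ell2\big)-\log\cosh\tfrac\ell2 .
\]
Bounding the concave function $u\mapsto\log\cosh\sqrt u$ by its tangent at $\ell^2/4$ shows that this is at most $t^2/2$; this is the inequality of \cite{Kearns}. Equality holds at $t_\ell=2\sigma\sinh\frac\ell2$. We have $t_\ell^2=2\ell\tanh\frac\ell2$, so $\ell\mapsto t_\ell=\ell+O(\ell^3)$ is a bijection of $\Reals$. Exponential tilting by $t_\ell$ exchanges $p_+$ and $p_-$, and so preserves the variance. The function $h_\ell$ attached to $X_\ell$ therefore satisfies
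\begin{equation}\label{eq:touch}
h_\ell(t_\ell)=h_\ell'(t_\ell)=0,\qquad h_\ell''(t_\ell)=\frac{1-\sigma^2}{t_\ell^2}=\frac{\sinh\ell-\ell}{2\ell(\cosh\ell-1)}\le\frac16 .
\end{equation}
The inequality follows by comparing Taylor coefficients. Also $h_\ell''(t_\ell)=\frac16+O(\ell^2)$. The case $\ell=0$ follows by continuity.

\textbf{Step 3: every sub-Gaussian $X$ has $h''\le\frac16+C\sqrt h$ on $\Reals$.} By the decay of $h''$, we need only consider $t$ in a fixed bounded interval. Choose $\ell$ with $t_\ell=t$. Let $q$ be the monic quadratic orthogonal to $1$ and $y$ on $[y_-,y_+]$ with weight $e^{ty}$. It has two roots inside this interval, so its coefficients are bounded. Define $F$ by $F''(y)=q(y)e^{ty}$ and $F(y_-)=F'(y_-)=0$. Orthogonality gives $F(y_+)=F'(y_+)=0$, so $F\ge0$ by $(\star)$. Hence
\[
0\le\E F(X)-\E F(X_\ell)=\int(W_X-W_{X_\ell})(y)\,q(y)e^{ty}dy=q\Big(\frac d{dw}\Big)\Big[e^{w^2/2}(h_\ell-h)(w)\Big]_{w=t}.
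\]
By \eqref{eq:touch}, $h''(t)\le\frac16+C(|h'(t)|+h(t))$. Since $h\ge0$ and $h,h''$ are bounded, $|h'|+h\le C\sqrt h$. This proves the claim. As $C\sqrt h/s-h\le C^2/(4s^2)$, the bracket in \eqref{eq:exp} is at most $\frac1{12s}+\frac C{s^2}$.

\textbf{Step 4: return to privacy.} Given a $\rho$-zCDP pair, define a measure by $\int Fd\omega=\E[e^{Z/2}F(Z)]+\frac14\int\Delta F$. By \eqref{eq:taylor}, $\int Fd\omega=F(0)+\int\Delta F''$. So $\omega$ is a centered probability law. If $\sqrt mX$ has law $\omega$, then $\Delta=W_{\sqrt mX}$. By Lemma~\ref{lem:strip},
\[
\E e^{v\sqrt mX}=1+v^2N(v)\le1+v^2N_m(v)\le e^{mv^2/2},
\]
so $X$ is sub-Gaussian. Apply \eqref{eq:exp} with $a=m$ and multiply by $e^{-S/8}$. For $r\in[S,S+m]$ and $m\le1$ we have $e^{-S/8}\varphi_r\le k_r+Cm\,k_{S+m}$. It follows that
\[
\Delta*k_S\le\frac12\int_S^{S+m}k_r\,dr+\frac{\eta_0}2k_{S+m},\qquad\eta_0=m\Big(\frac1{6s}+\frac C{s^2}+Cm\Big).
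\]
For $0\le u\le2\eta_0$,
\[
k_{S+m+u}\ge e^{-u/8}(1+u/S)^{-1/2}k_{S+m}\ge\big(1-C(m+s^{-2})\big)k_{S+m}.
\]
The last factor is at least $\frac12$ if $\rho_*$ is small and $s_*$ is large. Let $\eta$ be $\eta_0$ divided by that factor. Then $\Delta*k_S\le B_S-B_{S+m+\eta}$ and $\eta=\eta_0+O(m^2+m/s^2)$. Now use \eqref{eq:AB}.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:long}}
\textbf{Step 1: randomized response is worst for nearly constant functions.} We claim that there are $z_0,\eta_1>0$, depending only on $\rho_0$, such that every $\rho$-zCDP pair satisfies
\begin{equation}\label{eq:local}
F\ge0\text{ on }\Reals,\quad\|F-1\|_{C^4[-z_0,z_0]}\le\eta_1\quad\Longrightarrow\quad\E[e^{Z/2}F(Z)]\ge(\sR F)(0).
\end{equation}
Let $\kappa_0$ correspond to $\rho_0$. Write the interpolation conditions defining $H$ as divided differences at $-\kappa,-\kappa,\kappa,\kappa$. The resulting matrix is continuous and invertible for $\kappa\in[0,\kappa_0]$. So $F\mapsto(c_1,\dots,c_4)$ is bounded on $C^3[-\kappa_0,\kappa_0]$, uniformly in $\kappa$. For $F=1$ we find $c_3=c_4=\sinh(\kappa/2)/(2\kappa+2\sinh\kappa)\ge c$. For small $\eta_1$, all the coefficients are therefore bounded and $c_3,c_4\ge c/2$. Hence $H\le0\le F$ outside a fixed interval $[-z_0,z_0]\supseteq[-\kappa_0,\kappa_0]$. Inside it, $\cL^2F\ge\frac1{16}-C\eta_1>0$. The claim follows from \eqref{eq:herm} and \eqref{eq:RRopt}.

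\textbf{Step 2: a corrected Gaussian.} Put $v=x/S$ and $\tau=1/S$, and take $S$ large. Then
\[
B_S(x)=k_S(x)e^{j(v,\tau)},\qquad j(v,\tau)\coloneqq\log\int e^{-|y|/2+vy-\tau y^2/2}dy .
\]
On $[-\frac14,\frac14]\times[0,1]$, the function $j$ is smooth and even in $v$, and $e^j\le16/3$. Let $g=m/\kappa^2$ and $\beta=(1-g)/2$. By \eqref{eq:orders}, $\beta\asymp m$. For $V_S(x)\coloneqq B_S(x)e^{\beta x^2/S}$ we compute
\begin{align}
\log\frac{V_S(x+z)}{V_S(x)}&=-g\Big(vz+\frac{\tau z^2}2\Big)+j(v+\tau z,\tau)-j(v,\tau),\label{eq:space}\\
\log\frac{V_{S+m}(x)}{V_S(x)}&=-\frac m8-\frac{\log(1+m\tau)}2+\frac{gmv^2}{2(1+m\tau)}+j\Big(\frac v{1+m\tau},\frac\tau{1+m\tau}\Big)-j(v,\tau).\nonumber
\end{align}
Thus $E\coloneqq\log(\sR V_S(x)/V_{S+m}(x))$ is a smooth function of $(v,\tau,\kappa)$ on a box $|v|\le\frac18$, $0\le\tau\le c$, $|\kappa|\le\kappa_0$. It is even in $v$ and in $\kappa$. We have $m=\kappa^2+O(\kappa^4)$, $\beta=O(\kappa^2)$ and $\partial_SB_S=\frac12B_S''-\frac18B_S$, so the terms of order $1$ and $\kappa^2$ in $E$ vanish. Hence $E/\kappa^4$ is smooth on the box. At $\tau=0$,
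\[
E=\log\cosh(g\kappa v)-\tfrac12g^2\kappa^2v^2=O(v^4).
\]
At $v=0$, $E=-\frac12g\kappa^2\tau+\frac12m\tau+O(\tau^2)=O(\tau^2)$. Taylor's theorem for $E/\kappa^4$ now gives
\begin{equation}\label{eq:E}
|E|\le Cm^2(v^4+\tau^2).
\end{equation}

Let $q_S(x)=x^4/S^3$, and let $w_\pm$ be proportional to $V_S(x\pm\kappa)$ with $w_++w_-=1$. By \eqref{eq:space}, $\kappa(w_+-w_-)=-mv+O(m|v|(v^2+\tau))$. Expanding the fourth power gives
\[
\sum_\pm w_\pm q_S(x\pm\kappa)-q_S(x)\le-4mv^4+Cm(v^6+v^2\tau+\tau^2).
\]
Convexity in $S$ gives $q_{S+m}(x)-q_S(x)\ge-3mv^4$. So for $|v|\le c$,
\begin{equation}\label{eq:q}
q_{S+m}(x)-\sum_\pm w_\pm q_S(x\pm\kappa)\ge\frac m2v^4-Cm\tau^2 .
\end{equation}

\textbf{Step 3: the lower barrier.} We choose constants $K$, $K'$ and $S_*$ large, in this order, depending only on $\rho_0$. Define
\[
p_S(x)=\frac{\beta x^2}S-Kmq_S(x)+\frac{K'm}S,\qquad G_S=B_Se^{p_S},\qquad f_S=\max\{B_S,G_S\}.
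\]
Let $\theta^2=\beta/(Km)\asymp1/K$. Since $p_S(x)=Sv^2(\beta-Kmv^2)+K'm/S$, for $S\ge S_*$ we have $p_S(x)>0$ when $|v|\le\theta$ and $p_S(x)<0$ when $|v|\ge2\theta$. We show that
\begin{equation}\label{eq:barrier}
\cT f_S\ge f_{S+m}\qquad(S\ge S_*).
\end{equation}

Suppose first that $p_{S+m}(x)\le0$, so that $|x|>\theta(S+m)$. Lemma~\ref{lem:strip}, applied at the threshold $\sqrt{c/K}\le\theta$, gives a constant $c'>0$ for which we may take $a_0=m-c'm^2$ in Lemma~\ref{lem:step}. Take $a=m-c'm^2/2$. For large $S_*$ the condition of that lemma holds and $a+a^2/(4S)\le m$. Thus $\cT f_S(x)\ge\cT B_S(x)\ge B_{S+m}(x)=f_{S+m}(x)$.

Suppose instead that $p_{S+m}(x)>0$, so that $|v|\le4\theta$ and $Kmv^2\le8$. Let $F(z)=G_S(x-z)/G_S(x)$. By \eqref{eq:space}, the norm of $\log F$ in $C^4[-z_0,z_0]$ is $O(\theta+K\tau)$. So \eqref{eq:local} applies and gives $\cT f_S(x)\ge\sR G_S(x)$. Jensen's inequality with the weights $w_\pm$, together with \eqref{eq:E} and \eqref{eq:q}, yields
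\[
\log\frac{\sR G_S(x)}{G_{S+m}(x)}\ge-Cm^2(v^4+\tau^2)+Km\Big(\frac m2v^4-Cm\tau^2\Big)+\frac{K'm^2\tau^2}2\ge0 .
\]
The constants $C$ here do not depend on $K$ or $K'$. Since $G_{S+m}(x)=f_{S+m}(x)$, this proves \eqref{eq:barrier}.

Finally let $S'=S+mS/m(\rho_0)\le2S$. Where $p_{S'}(x)>0$, we have $|x|\le4\theta S\le S/4$ and $p_{S'}(x)\le CmS/K+K'm/S$. At such $x$,
\[
\log\frac{B_S(x)}{B_{S'}(x)}=\frac12\int_S^{S'}e^{-j(x/r,1/r)}dr\ge\frac{3mS}{32\,m(\rho_0)}\ge p_{S'}(x)
\]
for large $K$ and $S_*$. Hence $B_S\ge f_{S'}$ everywhere, and $\cT^nB_S\ge f_{S'+nm}\ge B_{S'+nm}$ by \eqref{eq:barrier}.\hfill$\square$

\subsection{Proof of Lemma~\ref{lem:adv}}
\textbf{Step 1: admissible binary pairs.} Let $a=2\rho e^{-\rho/4}=m+O(\rho^2)$. For $|\ell|\le1$, take $y_\pm,p_\pm$ from the definition of $X_\ell$, and put $z_\pm=\sqrt a\,y_\pm$ and
\[
w_\pm=\frac{\sinh(|z_\mp|/2)}{\sinh((z_+-z_-)/2)}.
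\]
The masses $w_\pm e^{z_\pm/2}$ and $w_\pm e^{-z_\pm/2}$ define probability distributions $P$ and $Q$. Their operator is $\sA_\ell f(x)=\sum_\pm w_\pm f(x-z_\pm)$. Write $\sh u=\sinh(u)/u$. Since $p_\pm=|z_\mp|/(z_+-z_-)$ and $\sh$ increases on $[0,\infty)$, we have $w_\pm\le p_\pm$. For $0\le y<z_+$, direct computation gives
\[
\frac{\Delta(y)}{W_{\sqrt aX_\ell}(y)}=\frac{\sh(|z_-|/2)\,\sh((z_+-y)/2)}{\sh((z_+-z_-)/2)}\in[1-C\rho,1].
\]
The upper bound holds because $\log\sh$ is convex and vanishes at $0$. The case $z_-<y\le0$ is symmetric, and both functions vanish elsewhere. As $X_\ell$ is sub-Gaussian,
\[
N(v)\le\frac12\int_0^ae^{rv^2/2}dr\le\frac a{2\rho}\cdot\frac12\int_0^{2\rho}e^{rv^2/2}dr\le N_{2\rho}(v).
\]
By \eqref{eq:zcdp}, the pair is $\rho$-zCDP.

\textbf{Step 2: one adaptive round.} For $s\ge s_0$ and $S=as$, put $t=x/(\sqrt a(s+1))$ and $(\mathcal A_sf)(x)=(\sA_{\sin t}f)(x)$. Then $\cT f\le\mathcal A_sf$. For $\ell=\sin t$ we have $t-t_\ell=O(|t|^3)$. By \eqref{eq:touch} and the uniform bounds on $h_\ell$ and its derivatives, $h_\ell(t)=O(t^4)$ and $h_\ell''(t)=\frac16+O(t^2)$ for all $t$. The bracket in \eqref{eq:exp} is therefore $\frac1{12s}+O(t^4+s^{-2})$. When $x$ has density $\varphi_{S+a}$, the variable $t$ is centered normal with variance $1/(s+1)$. By \eqref{eq:AB} and Step 1,
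\[
e^{S/8}(B_S-\mathcal A_sB_S)=\frac12\int_S^{S+a}\varphi_r\,dr+\frac a{12s}\varphi_{S+a}+O(\rho^2+\rho/s^2)\quad\text{in }L^1 .
\]
Let $s'=s+1+\frac1{6s}$. The function $e^{S/8}(B_S-B_{as'})$ has the same expansion, because $\|\varphi_r-\varphi_{r'}\|_1\le C|r-r'|/r$. Thus
\begin{equation}\label{eq:consist}
\|\mathcal A_sB_{as}-B_{as'}\|_1\le C(\rho^2+\rho/s^2).
\end{equation}

We also need the stability estimate
\begin{equation}\label{eq:stable}
\|\mathcal A_sF\|_1\le(1+C/s^2)\|F\|_1 .
\end{equation}
Measure $x$ in units of $\sqrt a$. Then $|\mathcal A_sF(x)|\le\sum_\pm p_\pm(x)|F(x-y_\pm(x))|$. The functions $p_\pm,y_\pm$ are bounded, with first derivatives $O(1/s)$ and second derivatives $O(1/s^2)$. For large $s_0$, the maps $x\mapsto x-y_\pm(x)$ are diffeomorphisms of $\Reals$. Let $x_\pm=u+y_\pm(u)+O(1/s)$ be the preimages of $u$. After changing variables, the weight of $|F(u)|$ in the integral is
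\[
\sum_\pm\frac{p_\pm(x_\pm)}{1-y_\pm'(x_\pm)}=1+\sum_\pm(p_\pm y_\pm)'(u)+O(s^{-2})=1+O(s^{-2}),
\]
since $\sum_\pm p_\pm y_\pm=0$ identically. This proves \eqref{eq:stable}.

\textbf{Step 3: iteration.} Let $s_{i+1}=s_i+1+\frac1{6s_i}$. Then $s_0+i\le s_i\le i+C\log(i+2)$, and substituting these bounds in the recursion gives $s_n=n+\frac16\log n+O(1)$. Put $f_0=B_{as_0}$ and $f_{i+1}=\mathcal A_{s_i}f_i$. Using $s_0$ Gaussian rounds shows that $\cT^{s_0}b_0\le f_0$, so $\cT^{n+s_0}b_0\le f_n$. By \eqref{eq:consist} and \eqref{eq:stable}, $\|f_n-B_{as_n}\|_1\le C(n\rho^2+\rho)\le C\rho$. Finally, $as_n=mn+\frac\rho3\log n+O(\rho)$ because $n\le1/\rho$.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:main}}
\textbf{Upper bound.} If $\rho>\rho_*$, start from $b_0\ge B_{S_*}$. Lemma~\ref{lem:long} gives $\mu_T^2\le Tm+O(1)=Tm+O(\rho)$.

If $\rho\le\rho_*$, start from $b_0\ge B_{s_*m}$ and apply Lemma~\ref{lem:sharp} $n=\min\{T,\lceil S_*/m\rceil\}$ times. After $i$ steps the parameter $s$ is at least $s_*+i$. So $\cT^nb_0\ge B_S$, where
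\[
mn\le S\le mn+\frac m6\log n+O(m+nm^2)=mn+\frac\rho3\log n+O(\rho).
\]
If $T>n$, then $S_*\le S=O(1)$, and by Lemma~\ref{lem:long} the remaining rounds add at most $(T-n)m+O(\rho)$. It remains to note that $\log n=\log(1+\min\{T,1/\rho\})+O(1)$.

\textbf{Lower bound.} We have $\cT^Tb_0\le\sR^Tb_0$, $\int\sR^Tb_0=4e^{-Tm/8}$ and $\int B_S=4e^{-S/8}$. Hence $\mu_T^2\ge Tm$. This suffices if $\rho>1$ or $T<3s_0$.

Otherwise let $n=\lfloor\min\{T/3,1/\rho\}\rfloor$, and take $S$ and $f$ from Lemma~\ref{lem:adv}. Precede those rounds by $n$ Gaussian rounds, of total parameter $S'=2\rho n$, and by $J=T-2n-s_0\ge0$ rounds of randomized response. Then $\cT^Tb_0\le\Gamma*f$, where
\[
\widehat\Gamma(\xi)=e^{-(Jm+S')/8}\cos^J(\kappa\xi)\,e^{-S'\xi^2/2}.
\]
Put $\Sigma=Jm+S'+S=Tm+\frac\rho3\log n+O(\rho)$, and note that $S\le CS'\le C$. We claim that
\[
I\coloneqq\int|\cos\kappa\xi|^Je^{-S'\xi^2/2}d\xi\le\frac C{\sqrt\Sigma}.
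\]
Clearly $I\le\sqrt{2\pi/S'}$. If $J\ge1$, the inequality $\cos u\le e^{-u^2/2}$ on $[-\frac\pi2,\frac\pi2]$ shows that $|\cos\kappa\xi|^J$ has integral at most $\sqrt{2\pi/(Jm)}$ over each period. The maxima of $e^{-S'\xi^2/2}$ over the periods have a bounded sum, since $S'\ge c\kappa^2$. So $I\le C/\sqrt{Jm}$ as well, and the claim follows.

Consequently $\|\Gamma\|_\infty\le Ck_\Sigma(0)$, and $(\Gamma*f)(0)\le(\Gamma*B_S)(0)+C\rho k_\Sigma(0)$. Moreover,
\[
(\Gamma*B_S)(0)=\frac{e^{-\Sigma/8}}{2\pi}\int\frac{\cos^J(\kappa\xi)\,e^{-(S'+S)\xi^2/2}}{1/4+\xi^2}d\xi .
\]
On $|\kappa\xi|\le\pi/2$ we have $\cos^J(\kappa\xi)\le e^{-Jm\xi^2/2}$, so this range contributes at most $B_\Sigma(0)$. The rest contributes at most $C\kappa^2e^{-\Sigma/8}I$. Therefore
\[
\cT^Tb_0(0)\le B_\Sigma(0)+C\rho k_\Sigma(0).
\]
If $\mu_T^2<\Sigma$, then $\cT^Tb_0(0)\ge B_{\mu_T^2}(0)\ge B_\Sigma(0)+\frac12(\Sigma-\mu_T^2)k_\Sigma(0)$, because $k_r(0)$ decreases in $r$. Hence $\mu_T^2\ge\Sigma-2C\rho$, as required.\hfill$\square$

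\subsection{Proof of Theorem~\ref{thm:rounds}}
Constants may now depend on $\eps$ and $\delta$. Consider $T$ with $2\rho T\in[S^\circ/2,2S^\circ]$, and put $\Sigma_T=2\rho T+\frac\rho3\log\frac1\rho$. By Theorem~\ref{thm:main}, $\cT^Tb_0\ge B_{\Sigma_T+C\rho}$.

For the reverse inequality, apply Lemma~\ref{lem:adv} with $n=\lfloor\min\{T/3,1/\rho\}\rfloor$ and make all the other rounds Gaussian. Their total parameter $S'=2\rho(T-n-s_0)$ is bounded below, and $S+S'=\Sigma_T+O(\rho)$. Thus
\[
\cT^Tb_0(\eps)\le(k_{S'}*f)(\eps)\le B_{S+S'}(\eps)+C\rho\le B_{\Sigma_T-C'\rho}(\eps).
\]
The last step holds because $-\partial_rB_r(\eps)=k_r(\eps)/2$ is bounded below on $[S^\circ/4,4S^\circ]$. By Lemma~\ref{lem:rec}, the optimal $\delta$ after $T$ rounds lies between $\delta_{\Sigma_T-C'\rho}(\eps)$ and $\delta_{\Sigma_T+C\rho}(\eps)$. It is nondecreasing in $T$, so the largest admissible $T$ satisfies $\Sigma_T=S^\circ+O(\rho)$. This is the assertion.\hfill$\square$

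\end{document}
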